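# The Complexity of Finding a Winner of the Tournament Equilibrium Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known hardness results for Schwartz's tournament equilibrium set (TEQ) concern whether a named candidate wins. But those who run an election often need just one winner, and that task can be far easier. For the Banks set, which contains TEQ, recognizing winners is NP-complete, yet a greedy algorithm finds one. Even on the instances recently used to prove that recognizing TEQ winners is PSPACE-complete, some winner can be found in quadratic time.

We prove that finding any TEQ winner is PSPACE-hard. This holds for a fixed number of voters, and for tournaments with only one minimal retentive set. So unless P = PSPACE, no way of breaking ties in TEQ yields a polynomial-time rule. We also prove that deciding whether a tournament has only one minimal retentive set is PSPACE-complete, and that recognizing TEQ winners is PSPACE-complete already for five voters.

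## 1 Introduction

Many election systems choose their winners from the tournament of pairwise majority contests. Schwartz's tournament equilibrium set [15] does so recursively. The candidates who beat a candidate $v$ hold an election among themselves, under the same system, to select the proper challengers of $v$. A nonempty set is *retentive* if it contains the proper challengers of all its members. The winners are the members of the minimal retentive sets.

Complexity studies of such systems usually ask whether a given candidate wins. For TEQ, Dickey and Terzoglou [8] recently proved that question PSPACE-complete. But consider a committee that has adopted TEQ and must appoint a chair. It needs a name, and any winner will do. Hardness of recognition does not rule out a fast procedure for this committee. Under the larger Banks set there is one [10].

We show that under TEQ there is none, unless P = PSPACE.

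A side result (Section 4.2) adapts an idea from the study of online bribery by Hemaspaandra, Hemaspaandra, and Rothe [9]. They view a sequential process as an alternation of quantifiers in which most moves are "boring," so that the remaining moves govern the complexity. Since the process itself decides where to make those moves, their lower bound protects the encoded formula against every unintended placement. The TEQ recursion poses the same problem, because it descends into the challengers of every candidate, whatever order a reduction had in mind.

Our results are arranged as follows.

1. Sections 4.1 and 4.2 give upper bounds. We recast the recursion as a game with boring and nonboring moves. With no nonboring moves the game defines the Banks set, and with any fixed number of them it remains in NP. A PSPACE lower bound therefore has to force unboundedly many.

2. Section 4.3 proves that finding a winner is PSPACE-hard. We first build a tournament that evaluates a quantified formula and is protected against descents made out of order.

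   That does not suffice, since the protecting candidate always wins and is easy to find. We need the *entire* winner set to move when the truth value changes. To that end we take a smallest tournament with two minimal retentive sets, and plant a formula in one of them and its negation in the other. The true formula opens a one-way exit from its own side, which deprives that side of all its winners. The same construction shows that testing for a unique minimal retentive set is PSPACE-complete.

3. Section 5 turns to fixed electorates. Five voters suffice for the hardness of recognition, and 57 suffice for our other hardness results.

## 2 Related Work

Brandt, Brill, and Harrenstein [3] survey tournament solutions. Schwartz [15] proved that TEQ is contained in the Banks set [2]. Woeginger [18] showed that recognizing Banks winners is NP-complete, and Hudry [10] noted that one can be found in polynomial time.

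Brandt, Fischer, Harrenstein, and Mair [5] proved that recognizing TEQ winners is NP-hard, and Bachmeier et al. [1] obtained NP-hardness for seven voters. The work closest to ours is that of Dickey and Terzoglou [8]. They prove recognition PSPACE-complete, even if every subtournament has a unique minimal retentive set. They also show that a winner can be found in quadratic time whenever some candidate is beaten by at most four others, and so on their own hard instances. To our knowledge, no hardness result for finding a winner was known, not even NP-hardness.

The PSPACE-completeness of recognition without a bound on the electorate is thus theirs. We give our own formula construction because we need to control the number of voters. Its skeleton of layers and guards comes from [5], and guard candidates also appear in the PSPACE-completeness proof for Stable Voting [7].

Schwartz conjectured that every tournament has a unique minimal retentive set. Brandt et al. [4] refuted this, and Brandt and Seedig [6] found a counterexample with 24 candidates. We use counterexamples as a resource. The first step of our Lemma 4.8 is a known consequence of uniqueness [12], and Lemma 4.10 adapts composition consistency [11] to a substitution with exceptional vertices. Proposition 3.3(3) is in the style of the "captain" arguments of [14, 19]. Pairs of nearly opposite voters go back to McGarvey [13] and Stearns [16], and are used systematically in [1].

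## 3 Preliminaries

### 3.1 Basics

All reductions run in polynomial time, and are many-one unless we say otherwise. A *disjunctive truth-table* reduction outputs a list of instances, and accepts if at least one is a yes-instance. A search problem is PSPACE-hard if each language in PSPACE can be decided in polynomial time with one query to it, no matter which valid answer is returned.

By a *formula* we mean a sentence
$$\Phi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_r),$$
where $r\ge1$, each $Q_i$ is $\exists$ or $\forall$, and each clause has one to three literals. By adding a dummy variable, we assume that $x_n$ occurs in no clause.

**Fact 3.1** ([17]). *Deciding whether a formula is true is PSPACE-complete.*

Since PSPACE is closed under complementation, from $\Phi$ we can compute in polynomial time a formula $\overline\Phi$ with the opposite truth value.

### 3.2 The Tournament Equilibrium Set

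A tournament is a finite set of vertices (candidates) in which, for each distinct $u$ and $v$, exactly one of $u\succ v$ ("$u$ beats $v$") and $v\succ u$ holds. We identify a subset with the tournament it induces, and write
$$S[v]=\{u\in S\mid u\succ v\}.$$
A set *dominates* another if each of its members beats each member of the other. A *Condorcet winner* of $S$ is a $v\in S$ with $S[v]=\emptyset$.

The set $\tau(S)$ of TEQ winners is defined by induction on $|S|$, with $\tau(\emptyset)=\emptyset$. Let $G_S$ be the directed graph on $S$ with an *arc* $v\to u$ for each $u\in\tau(S[v])$. The words "arc," "path," and "reachable" refer to this graph unless another is named. A nonempty set is *retentive* in $S$ if no arc leaves it. Then $\tau(S)$ is the union of the inclusion-minimal retentive sets. It is nonempty whenever $S$ is.

**Observation 3.2.**

1. *The minimal retentive sets are the strongly connected components that no arc leaves. They are pairwise disjoint, and one that meets a retentive set is contained in that set.*
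2. *If every vertex has a path to $z$, there is exactly one minimal retentive set. It consists of the vertices reachable from $z$.*
3. *If $v$ is in a minimal retentive set $R$ and $S[v]\neq\emptyset$, then an arc from another vertex of $R$ enters $v$.*

Call a nonempty $S$ *regular* if it has exactly one minimal retentive set and every nonempty $S[v]$, $v\in S$, is regular.

**Proposition 3.3.**

1. *If $\emptyset\ne U\subseteq S$ and $U$ dominates $S\setminus U$, then $S$ and $U$ have the same minimal retentive sets.*
2. *If $S$ has a Condorcet winner $c$, then $S$ is regular and $\tau(S)=\{c\}$. If $S$ is a cycle on three vertices, then $S$ is regular and $\tau(S)=S$.*
3. *Let $g,h\in S$ satisfy $S[h]=\{g\}$ and $|S[g]|\le3$. Then $S$ is regular and $g\in\tau(S)$. If $S[g]\ne\emptyset$, then $\tau(S)=\{g,h\}\cup\tau(S[g])$.*

*Proof.* Each part is proved by induction on $|S|$.

(1) For $v\in U$ we have $S[v]=U[v]$. For $v\notin U$, induction gives $\tau(S[v])=\tau(U)$. So the arcs starting in $U$ are those of $G_U$, and every other vertex has an arc into $U$.

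(2) Every nonempty $S[v]$ again has Condorcet winner $c$. For a three-cycle, each $S[v]$ is a singleton and $G_S$ is a cycle.

(3) The only arc from $h$ goes to $g$. If $w\in S[g]$, then $h$ is the Condorcet winner of $S[w]$, so the only arc from $w$ goes to $h$. For any other $w\notin\{g,h\}$, the set $S[w]$ contains $g$ and $h$, so by induction it is regular and $w\to g$. Hence every vertex has a path to $g$, and Observation 3.2(2) yields $\tau(S)$. Finally, $S[g]$ is empty or regular by part 2. ∎

We study three problems about a given nonempty tournament $T$.

- **TEQ-Winner:** Is a given vertex in $\tau(T)$?
- **TEQ-Search:** Output some vertex of $\tau(T)$.
- **TEQ-Uniqueness:** Does $T$ have exactly one minimal retentive set?

Besides Fact 3.1, our proofs use only one result from the literature.

**Fact 3.4** ([4]; the size bound is from [6]). *Some tournament with at most 24 vertices has two distinct minimal retentive sets.*

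## 4 General Upper Bounds and Matching Lower Bounds

We first bound the complexity of the recursion from above, with and without a limit on its nonboring moves. We then show that the general bound is tight even for an algorithm that may pick whichever winner it likes.

### 4.1 The Upper Bound Without a Limit on Nonboring Moves

The following is well known for TEQ-Winner (see [3]).

**Proposition 4.1.** *All three problems can be solved in polynomial space.*

*Proof.* Build $G_S$ by computing the sets $\tau(S[v])$ one after another, reusing space, and read off its components. The recursion has depth at most $|T|$, and each level stores one graph. ∎

### 4.2 The Upper Bound With a Limit on Nonboring Moves

To show that $x$ is not a winner, one can try to exhibit a retentive set that omits $x$. The obvious attempt is the set of all other vertices. We treat that attempt as the analogue of declining to bribe in [9].

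**Definition 4.2.** A position of the *objection game* is a pair $(S,x)$ with $x\in S$. If $S=\{x\}$, Defender wins. Otherwise Objector names a nonempty $R\subseteq S\setminus\{x\}$. Defender must name $u\in R$ and $v\in S[u]\setminus R$, and loses if there are none. Play continues from $(S[u],v)$.

Objector's move is *boring* if $R=S\setminus\{x\}$. Let $\beta(S)$ be the set of $x$ for which Defender has a winning strategy from $(S,x)$. Define $\beta_k(S)$ likewise, with Objector limited to $k$ nonboring moves.

Recall that the Banks set consists of the top elements of the maximal transitive subsets.

**Theorem 4.3.**

1. *$\beta_0(S)$ is the Banks set of $S$.*
2. *$\beta(S)\subseteq\tau(S)$, with equality if $S$ is regular.*
3. *For each fixed $k$, deciding whether $x\in\beta_k(S)$ is in NP.*

*Proof.* (1) Against boring moves, Defender wins exactly if there are $u_1,\dots,u_p$, each beating all earlier ones, such that $x$ is the only vertex beating all of them. In that case $x$ tops every maximal transitive superset of $\{u_1,\dots,u_p,x\}$. Conversely, suppose $x$ tops a maximal transitive set. No other vertex beats all the remaining members, as it could be inserted just above or just below $x$.

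(2) We have $x\in\beta(S)$ exactly if every nonempty $R\subseteq S\setminus\{x\}$ contains a $u$ with $\beta(S[u])\not\subseteq R$. By induction this implies that every retentive set contains $x$, so $x\in\tau(S)$. For regular $S$, induction shows that the condition is equivalent to every retentive set containing $x$. By uniqueness, that means $x\in\tau(S)$.

(3) Let $|S|\ge2$ and $k\ge1$. Let $H$ be the graph on $S$ with arcs $u\to v$ for $v\in\beta_{k-1}(S[u])$. We claim that $x\in\beta_k(S)$ exactly if

- (i) $x\in\beta_k(S[u])$ for some $u\in S$, and
- (ii) every vertex has a path to $x$ in $H$.

Condition (i) says that Defender can answer the boring move. A nonboring move $R$ can be answered exactly if an arc of $H$ leaves $R$. Since $\beta_k\subseteq\beta_{k-1}$, condition (i) also supplies an arc leaving $S\setminus\{x\}$. Having an arc leave every nonempty subset of $S\setminus\{x\}$ is equivalent to (ii), which proves the claim. For $k=0$ only (i) is required.

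A certificate can thus list the whole line of answers to boring moves at once. At each position on that line it gives a spanning tree of $H$ directed toward $x$, with a certificate of level $k-1$ for each tree arc. With $m=|S|$, the number of positions is bounded by $c_k$, where $c_0=m$ and $c_k=m(1+(m-1)c_{k-1})$. So $c_k\le m^{2k+1}$. ∎

In [9], allowing $k$ nonboring moves leads to level $2k+1$ of the polynomial hierarchy. Here $2k+1$ is only an exponent, because an objection passes on just two vertices to the next position.

### 4.3 Matching Lower Bounds

A *refinement* of TEQ is a map $F$ with $\emptyset\neq F(T)\subseteq\tau(T)$ for every nonempty $T$. TEQ combined with any tie-breaking rule is an example.

**Theorem 4.4.**

1. *TEQ-Search is PSPACE-hard, even on tournaments with exactly one minimal retentive set.*
2. *TEQ-Uniqueness is PSPACE-complete.*
3. *For every refinement $F$ of TEQ, deciding whether a given vertex is in $F(T)$ is PSPACE-hard under disjunctive truth-table reductions.*

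Section 4.3.1 makes a single vertex's fate depend on a formula. Section 4.3.2 shows how that one vertex can determine where all the winners lie. Section 4.3.3 combines the two.

#### 4.3.1 A Tournament That Evaluates a Formula

Given $\Phi$, put $\ell=n+r$. The tournament $\Gamma(\Phi)$ has layers $L_0,\dots,L_\ell$ and three kinds of vertices: *guards*, *calls*, and *targets*.

- $L_0$ contains only the target $t_0$.
- For $1\le i\le n$, the layer $L_i$ contains a guard $g_i$ and the calls $K_i=\{e_i,d_i,f_i\}$. If $Q_i=\forall$, it also contains a target $t_i$.
- For $1\le j\le r$, the layer $L_{n+j}$ contains a guard $g_{n+j}$ and a set $K_{n+j}$ of calls, one for each literal occurrence in $C_j$.

Let $P_i$ and $N_i$ be the sets of calls that stand for occurrences of $x_i$ and of $\neg x_i$, respectively. Note that $P_n=N_n=\emptyset$.

The *reference order* lists first the guards by increasing layer, then the targets by decreasing layer, and then the calls by decreasing layer. Within $K_i$ it uses $e_i,d_i,f_i$ if $i\le n$, and any fixed order otherwise. A vertex beats the vertices listed after it, except for these reversals.

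- **(R1)** Every call in $K_i$ beats $g_i$.
- **(R2)** If $Q_i=\exists$, then $f_i\succ e_i$.
- **(R3)** If $Q_i=\forall$, then $f_i\succ t_i$.
- **(R4)** $\{e_i,d_i\}$ dominates $P_i$, and $\{d_i,f_i\}$ dominates $N_i$.

Passing from $S$ to $S[v]$ discards everything that $v$ beats. So $e_i$ sets $x_i$ to false and $f_i$ sets it to true. In a universal layer, an earlier target is to be reached along a path through $e_i$, $t_i$, and $f_i$, which requires both truth values to succeed. The guards make out-of-order descents harmless, and $d_i$ prevents a shortcut from $N_i$ to $f_i$.

**Theorem 4.5.** *$\Gamma(\Phi)$ is regular, and $t_0\in\tau(\Gamma(\Phi))$ if and only if $\Phi$ is true.*

We prove a statement suited to induction. For $1\le i\le\ell+1$, call $S\subseteq\Gamma(\Phi)$ an *$i$-state* if

- $g_j\in S$ exactly for $j\ge i$,
- $t_0\in S$, and $L_j\subseteq S$ whenever $i\le j\le n$, and
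- $S$ has no call from a layer before $i-1$.

The *old* vertices of an $i$-state are those in layers before $i$. Let $t(S)$ be its old target of largest index. Let
$$\Phi_S=Q_ix_i\cdots Q_nx_n\ \bigwedge_{j=\max(i,n+1)}^{\ell}\ \bigvee_{v\in K_j\cap S}\lambda(v).$$
Here $\lambda(v)$ is the literal of $v$ if its variable has index at least $i$, and is the constant true otherwise. The quantifier prefix is empty if $i>n$. Empty disjunctions are false and empty conjunctions are true.

The whole tournament is a 1-state with $t(S)=t_0$ and $\Phi_S=\Phi$. So Theorem 4.5 follows from the next lemma.

**Lemma 4.6.** *Every $i$-state $S$ is regular, and $g_i\in\tau(S)$ if $i\le\ell$. The set of old vertices in $\tau(S)$ is $\{t(S)\}$ if $\Phi_S$ is true, and is empty otherwise.*

*Proof.* We use induction on $|S|$. If $i=\ell+1$, then $S$ consists of targets and calls from the last clause layer. So $t(S)$ is its Condorcet winner, and $\Phi_S$ is true.

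Let $i\le\ell$, $g=g_i$, and $K=K_i\cap S$. Then $S[g]=K$, so the arcs from $g$ go to $\tau(K)$. Every other $v\in S$ is of one of four types.

**(a) $v$ is an old call.** Then $S[v]$ is a smaller $i$-state. By induction it is regular and $v\to g$.

**(b) $v\in K$.** The vertex $v$ beats $g$. It also beats every old call, since (R4) could interfere only for $i=n+1$, and $P_n=N_n=\emptyset$. It beats no later guard, no vertex of a later variable layer, and not $t_0$. Hence $S[v]$ is an $(i+1)$-state, and by induction it is regular. The only arc that $v$ can have into $L_0\cup\dots\cup L_i$ goes to $t(S[v])$. That arc exists exactly if $\Phi_{S[v]}$ is true.

**(c) $v$ is not of type (a) or (b), and no member of $K$ beats $v$.** Then $g$ is the Condorcet winner of $S[v]$. The only arc from $v$ goes to $g$.

**(d) $v$ is not of type (a) or (b), and a member of $K$ beats $v$.** Then $i\le n$, and either $v=t_i$, or $i<n$ and $v\in P_i\cup N_i$. In both cases $g$ and $g_{i+1}$ beat $v$, and no call of $K_{i+1}$ does. So within $S[v]$, only $g$ beats $g_{i+1}$. By Proposition 3.3(3), $S[v]$ is regular and
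$$\tau(S[v])=\{g,g_{i+1}\}\cup\tau(K[v]).$$
The last term is $\{f_i\}$ if $v=t_i$, is $\{e_i\}$ if $v\in P_i$, and is $\{d_i\}$ if $v\in N_i$.

Vertices of types (a), (c), and (d) have an arc to $g$. A vertex of type (b) has an arc to $g_{i+1}$ if $i<\ell$, and to $t(S)$ if $i=\ell$; both are of type (c). So every vertex has a path to $g$. As $|K|\le3$, it follows that $S$ is regular. Moreover, $\tau(S)$ is the set of vertices reachable from $g$.

Only old calls can have arcs into old calls. So no old call is reachable from $g$, and we ignore them from now on. All arcs into old targets then start in $K$. There are three cases.

*A clause layer.* If $K=\emptyset$, then $\tau(S)=\{g\}$ and $\Phi_S$ is false. Otherwise $g$ has an arc into $K$, and each $v\in K$ has $t(S[v])=t(S)$ and $\Phi_{S[v]}\equiv\Phi_S$. The claim follows from (b).

In the two remaining cases $i\le n$. The sentences $\Phi_{S[e_i]}$ and $\Phi_{S[f_i]}$ are equivalent to those obtained from $\Phi_S$ by setting $x_i$ to false and to true, respectively. The sentence $\Phi_{S[d_i]}$ implies both, since it arises from either one by removing disjuncts.

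*An existential layer.* Here $K$ is a three-cycle, so $g$ has arcs to all three calls. Each $v\in K$ has $t(S[v])=t(S)$. So $t(S)$ is the only old target that can be reached. It is reached exactly if one of the three sentences is true, that is, if $\Phi_S$ is true.

*A universal layer.* Here $\tau(K)=\{e_i\}$. Also $t(S[e_i])=t(S[d_i])=t_i$ and $t(S[f_i])=t(S)$. The four types show the following.

- The only possible arc into an old target is $f_i\to t(S)$. It exists exactly if $\Phi_{S[f_i]}$ is true.
- The only arc into $f_i$ is $t_i\to f_i$.
- The only possible arcs into $t_i$ come from $e_i$ and $d_i$. They exist exactly if $\Phi_{S[e_i]}$ and $\Phi_{S[d_i]}$, respectively, are true.

Since $g\to e_i$, and $\Phi_{S[d_i]}$ implies $\Phi_{S[e_i]}$, the vertex $t_i$ is reachable exactly if $\Phi_{S[e_i]}$ is true. Thus $t(S)$ is reachable exactly if $\Phi_{S[e_i]}$ and $\Phi_{S[f_i]}$ both are true, that is, if $\Phi_S$ is true. ∎

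By Theorems 4.3(2) and 4.5, the unlimited objection game is PSPACE-hard too. However, $g_1$ wins in $\Gamma(\Phi)$ for every $\Phi$, so we have not yet shown anything about search.

#### 4.3.2 A Result about Moving the Whole Winner Set

Fix a smallest tournament $W$ that has two distinct minimal retentive sets, $A$ and $B$. By Fact 3.4 it exists and $|W|\le24$. Every nonempty proper subset of $W$ has exactly one minimal retentive set. Fix any $a\in A$ and $b\in B$. All this is a constant amount of data, which a reduction can store.

A *switch* is a tournament $\Gamma$ with exactly one minimal retentive set, together with a vertex $s$, its *trigger*, such that $\Gamma[s]\ne\emptyset$. The switch is *on* if $s\in\tau(\Gamma)$, and *off* otherwise. We write $\Gamma^-=\Gamma\setminus\{s\}$.

Given switches $\Gamma_a$ and $\Gamma_b$ with triggers $s_a$ and $s_b$, we define a tournament $T$ on the disjoint union
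$$(W\setminus\{a,b\})\cup\Gamma_a\cup\Gamma_b.$$
Let $\pi\colon T\to W$ send $\Gamma_a$ to $a$, send $\Gamma_b$ to $b$, and fix everything else. The sets $\pi^{-1}(w)$ are *fibers*. Vertices other than $s_a$ and $s_b$ are *ordinary*, and $S^\circ$ denotes the set of ordinary vertices of $S$.

Each switch keeps its own relation. For $u$ and $v$ in different fibers, $u\succ v$ holds exactly if $\pi(u)\succ\pi(v)$, with two overriding exceptions:

- every ordinary vertex of $\pi^{-1}(B)$ beats $s_a$, and
- every ordinary vertex of $\pi^{-1}(A)$ beats $s_b$.

The construction is symmetric in $(A,a)$ and $(B,b)$, so each statement below also holds with the two exchanged.

**Theorem 4.7.**

1. *If $\Gamma_a$ is on and $\Gamma_b$ is off, then $T$ has exactly one minimal retentive set, and it is contained in $\pi^{-1}(B)$.*
2. *If both switches are off, then $T$ has at least two minimal retentive sets.*

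The idea is that $s_a$, having lost all its contests with the ordinary vertices of the other side, is invisible from there. Once it is reached from its own side, though, its arcs lead across. We need three lemmas.

**Lemma 4.8.**

1. *If $B\subseteq X\subsetneq W$, then $\tau(X)=B$.*
2. *$W=A\cup B$, so $A$ and $B$ are its only minimal retentive sets.*
3. *Each member of $A$ beats another member of $A$.*

*Proof.* We first show, by induction on $|Z|$, that
$$Z\subsetneq W\ \text{ and }\ \tau(Z)\subseteq Y\subseteq Z\quad\Longrightarrow\quad\tau(Y)=\tau(Z).\tag{1}$$
This is trivial for empty $Z$. Otherwise let $v\in\tau(Z)$. Then $\tau(Z[v])\subseteq\tau(Z)\subseteq Y$, and hence $\tau(Z[v])\subseteq Y[v]\subseteq Z[v]$. By induction, $\tau(Y[v])=\tau(Z[v])$. So the members of $\tau(Z)$ have the same outgoing arcs in $G_Y$ as in $G_Z$. The unique minimal retentive set $\tau(Z)$ of $Z$ is therefore one of $Y$ as well, and $Y$ has no other.

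Now let $B\subseteq X\subseteq W$ and $v\in B$. Then $\tau(W[v])\subseteq X[v]\subseteq W[v]$, so (1) gives $\tau(X[v])=\tau(W[v])$. Hence $B$ is a minimal retentive set of $X$, which proves part 1. Applied to $X=A\cup B$, the same argument shows that both $A$ and $B$ are minimal retentive in $X$. This forces $X=W$ and proves part 2. Since $W$ has no Condorcet winner, part 3 follows from Observation 3.2(3). ∎

The definition of $T$ immediately gives the following property.

> $(*)$ Each $v\notin\Gamma_a$ either beats all of $\Gamma_a^-$ or loses to all of $\Gamma_a^-$. In the first case it also beats $s_a$.

In particular, if $s_a$ beats some $v\notin\Gamma_a$, then all of $\Gamma_a$ beats $v$.

**Lemma 4.9.** *Let $\Gamma_a\subseteq S\subseteq T$.*

1. *If $\Gamma_a^-$ dominates $S\setminus\Gamma_a$, then $S$ and $\Gamma_a$ have the same minimal retentive sets.*
2. *If $\Gamma_a$ is off, then $s_a\notin\tau(S)$.*

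*Proof.* Both parts are by induction on $|S|$.

(1) For $v\in\Gamma_a^-$ we have $S[v]=\Gamma_a[v]$. The nonempty set $\Gamma_a[s_a]$ dominates the rest of $S[s_a]$, so $\tau(S[s_a])=\tau(\Gamma_a[s_a])$. Thus the arcs starting in $\Gamma_a$ are those of $G_{\Gamma_a}$.

For $v\notin\Gamma_a$ we have $\Gamma_a^-\subseteq S[v]$ and $\tau(S[v])\subseteq\Gamma_a$. The latter follows by induction if $s_a\in S[v]$, and from Proposition 3.3(1) otherwise. So $v$ has an arc into $\Gamma_a$ and lies in no minimal retentive set.

(2) If part 1 applies, we are done. Otherwise, by $(*)$, some vertex of $S$ beats all of $\Gamma_a$. By Observation 3.2(3), it suffices to show that no arc enters $s_a$. Let $v\in S$ with $s_a\succ v$. If $v\notin\Gamma_a$, then $\Gamma_a\subseteq S[v]$, and induction applies. If $v\in\Gamma_a^-$, then $S[v]\setminus\Gamma_a$ is nonempty and, by $(*)$, dominates $\Gamma_a[v]$. So $\tau(S[v])$ misses $\Gamma_a$. ∎

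Call a nonempty $S\subseteq T$ *admissible* if, whenever it contains a trigger, it contains that trigger's whole switch. Such a set has $\pi(S)=\pi(S^\circ)$. For admissible $S$ and $X=\pi(S)$, we record two facts.

**(F1)** *If $X$ has a Condorcet winner $c$, then $\tau(S)\subseteq\pi^{-1}(c)$.*

Indeed, the ordinary vertices of $S$ in that fiber beat all vertices of $S$ outside it. Use Lemma 4.9(1) if $S$ has a trigger in that fiber, and Proposition 3.3(1) if not.

**(F2)** *Suppose $X$ has no Condorcet winner, and let $v\in S^\circ$. Put $S\langle v\rangle=S[v]\setminus\pi^{-1}(\pi(v))$. Then $S\langle v\rangle$ is admissible, its image under $\pi$ is $X[\pi(v)]\subsetneq W$, and $\tau(S[v])=\tau(S\langle v\rangle)$.*

Indeed, ordinary vertices in different fibers compare as their images do. By $(*)$, a trigger lies in $S\langle v\rangle$ only together with its whole switch. This gives the image, which is nonempty, and admissibility. Again by $(*)$, the set $S\langle v\rangle$ dominates the rest of $S[v]$, so Proposition 3.3(1) applies.

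**Lemma 4.10.** *Let $S$ be admissible, let $X=\pi(S)$, and let $R$ be a minimal retentive set of $S$.*

1. *$\pi(R^\circ)$ contains a minimal retentive set of $X$. In particular, if $X\ne W$, then $\pi(R^\circ)\supseteq\tau(X)$.*
2. *Suppose that $\Gamma_a$ is on, that $s_a\in S$, and that $\pi(R^\circ)$ contains a minimal retentive set $M$ of $X$ with $a\in M\subseteq A$. Then $s_a\in R$.*
3. *Suppose that $X\ne W$ and that $S$ contains no trigger of a switch that is on. Then $R=R^\circ$ and $\pi(R)\subseteq\tau(X)$.*

*Proof.* A trigger in $S$ is beaten within its own switch, so it has an outgoing arc. The two triggers cannot beat each other, and hence $R^\circ\ne\emptyset$. In part 3, the equality $R=R^\circ$ is Lemma 4.9(2). We prove the remaining claims together by induction on $|S|$.

Suppose first that $X$ has a Condorcet winner $c$. Parts 1 and 3 follow from (F1). In part 2 we must have $c=a$. By Lemma 4.9(1), $R$ is then the unique minimal retentive set of $\Gamma_a$, which contains $s_a$.

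Now suppose that $X$ has no Condorcet winner, so that (F2) applies.

(1) For $v\in R^\circ$ we have $\tau(S\langle v\rangle)\subseteq R$. By induction, $\pi(R^\circ)\supseteq\tau(X[\pi(v)])$. So $\pi(R^\circ)$ is retentive in $X$, and it contains a minimal retentive set.

(2) By Observation 3.2(3), some $c\in M\setminus\{a\}$ has $a\in\tau(X[c])$. As $c\in A\setminus\{a\}$, its fiber is $\{c\}$, so $c\in R$. Also $a\succ c$ and $c\in A$ give $s_a\succ c$, so $s_a\in S\langle c\rangle$. The unique minimal retentive set of $X[c]$ contains $a$ and lies in $M\subseteq A$. Parts 1 and 2, applied inductively to $S\langle c\rangle$, give $s_a\in\tau(S\langle c\rangle)\subseteq R$.

(3) Let $U=\{v\in S^\circ\mid\pi(v)\in\tau(X)\}$. For $v\in U$, induction shows that $\tau(S\langle v\rangle)$ consists of ordinary vertices with images in $\tau(X[\pi(v)])\subseteq\tau(X)$. So $U$ is retentive. By part 1, $R$ meets $U$, and therefore $R\subseteq U$. ∎

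*Proof of Theorem 4.7.* Put $A'=\pi^{-1}(A)^\circ$ and $B'=\pi^{-1}(B)^\circ$.

*If $\Gamma_b$ is off, then $B'$ is retentive in $T$.* Let $v\in B'$. Since $v\succ s_a$, the set $T\langle v\rangle$ contains no trigger of a switch that is on. By (F2) and Lemma 4.10(3), $\tau(T[v])$ consists of ordinary vertices with images in $\tau(W[\pi(v)])\subseteq B$.

By symmetry, $A'$ is retentive if $\Gamma_a$ is off. As $A'$ and $B'$ are disjoint, part 2 follows.

*If $\Gamma_a$ is on, then every minimal retentive set $R$ of $T$ has $\pi(R^\circ)\supseteq B$.* By Lemmas 4.10(1) and 4.8(2), $\pi(R^\circ)$ contains $A$ or $B$. Suppose it contains $A$. Lemma 4.10(2) gives $s_a\in R$, and hence $\tau(S)\subseteq R$ for $S=T[s_a]$.

The set $S$ omits $s_a$ and contains $B'$. So it is admissible, and $\pi(S)\supseteq B$. By Lemma 4.8(3), $a$ beats some $c\in A$. Then $s_a\succ c$, so $\pi(S)\ne W$. Lemma 4.8(1) now gives $\tau(\pi(S))=B$. Applying Lemma 4.10(1) to $S$, we conclude that $\pi(R^\circ)\supseteq B$.

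Under the hypothesis of part 1, both italicized claims apply. Every minimal retentive set meets the retentive set $B'$, and so lies inside it. Every minimal retentive set also contains $B\setminus\{b\}$, which is nonempty by Lemma 4.8(3). So there is only one. ∎

#### 4.3.3 The Lower Bounds Obtained by Combining the Two Constructions

*Proof of Theorem 4.4.* By Theorem 4.5, $\Gamma(\Phi)$ with trigger $t_0$ is a switch, and it is on exactly if $\Phi$ is true. Given $\Phi$, build $T$ in polynomial time from
$$\Gamma_a=\Gamma(\Phi)\qquad\text{and}\qquad\Gamma_b=\Gamma(\overline\Phi).$$
Exactly one switch is on. By Theorem 4.7(1) and its mirror image, $T$ has exactly one minimal retentive set, and
$$\tau(T)\subseteq\pi^{-1}(B)\ \text{ if $\Phi$ is true},\qquad \tau(T)\subseteq\pi^{-1}(A)\ \text{ if $\Phi$ is false}.$$
So any single winner reveals the truth value of $\Phi$, which proves part 1. Also, $\Phi$ is true exactly if some vertex of $\pi^{-1}(B)$ is in $F(T)$, which proves part 3.

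For part 2, keep $\Gamma_a=\Gamma(\Phi)$, and let $\Gamma_b$ come from a fixed false formula. By Theorem 4.7, $T$ has exactly one minimal retentive set if and only if $\Phi$ is true. The upper bound is Proposition 4.1. ∎

## 5 Elections with a Fixed Number of Voters

We now show that these lower bounds do not depend on a large electorate. The input is a list of $N$ linear orders, with $N$ odd, and $u\succ v$ means that a majority ranks $u$ above $v$. Adding two voters with opposite orders changes nothing, so hardness for $N$ voters extends to $N+2$.

**Theorem 5.1.** *For each odd $N\ge5$, TEQ-Winner is PSPACE-complete for elections with $N$ voters.*

*Proof.* By Theorem 4.5 and Proposition 4.1, it suffices to induce $\Gamma(\Phi)$ with five voters. Voter 1 uses the reference order. Voter 2 lists the layers by increasing index, and voter 3 lists them by decreasing index. Within a layer, the three orders are as follows, from best to worst and with subscripts omitted. In the last row, $K$ is in reference order.

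| Layer | Voter 1 | Voter 2 | Voter 3 |
|---|---|---|---|
| existential | $g,e,d,f$ | $d,f,e,g$ | $f,e,d,g$ |
| universal | $g,t,e,d,f$ | $f,t,e,d,g$ | $e,d,f,g,t$ |
| clause | $g,K$ | $K,g$ | $K,g$ |

Voters 2 and 3 cancel on pairs from different layers. Within a layer, they jointly oppose voter 1 exactly on the pairs in (R1)–(R3).

Next, partition the vertices into the groups $K_i\cup P_i\cup N_i$, for $1\le i\le n$, and singletons. Voters 4 and 5 list the groups in opposite orders. Within the $i$th group they use, respectively,
$$e_i,\ d_i,\ P_i,\ f_i,\ N_i\qquad\text{and}\qquad f_i,\ d_i,\ \overleftarrow{N_i},\ e_i,\ \overleftarrow{P_i}.$$
Here each set is listed in some fixed order, and an arrow reverses it. These two voters agree exactly on the pairs in (R4), and there they vote as (R4) prescribes. Each such pair spans two layers, so voters 2 and 3 cancel on it and voter 1 is outvoted. On all other pairs, the first three voters decide. ∎

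**Theorem 5.2.** *For each odd $N\ge57$, all three parts of Theorem 4.4 hold for elections with $N$ voters. Part 3 holds even if $F$ may consult the ballots when choosing among the TEQ winners.*

*Proof.* We induce the tournaments $T$ of Section 4.3.3. Fix an order of the fibers. Voters 1, 3, and 5 list the fibers in that order, and voters 2 and 4 list them in reverse. Within $\Gamma_a$ and $\Gamma_b$, the five voters use the orders from Theorem 5.1. They decide pairs within a fiber correctly, and have margin one, in some direction, on every other pair.

Split $T$ into $|W|+2$ parts: $\Gamma_a^-$, $\Gamma_b^-$, and the remaining singletons. By $(*)$, a vertex outside the fiber of a part $U$ either beats all of $U$ or loses to all of $U$. Let $D$ be the set of vertices outside that fiber that lose to $U$, and let $E=T\setminus(U\cup D)$. For each part $U$, add two voters with orders
$$U,\ D,\ E\qquad\text{and}\qquad\overleftarrow E,\ \overleftarrow U,\ \overleftarrow D.$$
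Both rank $U$ above $D$, and they cancel on every other pair. So each pair from different fibers gains two votes in the correct direction, which outweighs the initial margin. Pairs within a fiber are unaffected.

We have used $5+2(|W|+2)\le57$ voters. The proof of Theorem 4.4(3) needs only that $F$ selects a nonempty subset of $\tau(T)$, so it applies unchanged. ∎

We leave two cases open. We do not know the complexity of any of the three problems for three voters. And since our hard search instances contain $W$, we do not know whether a winner can be found efficiently when *every* subtournament satisfies Schwartz's conjecture.
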